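# Convergence to limit cycles in relay systems with hysteresis and a variation diminishing plant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relay with hysteresis switches the input of a plant on when the output falls to $a$ and off when it rises to $b$. We prove that every solution converges to a cycle with two switchings per period, provided that the plant obeys a one-dimensional maximum principle. This class contains series connections of a dead time, nonlinear first-order lags, semilinear heat conductors and variation diminishing linear filters. No symmetry, transversality or smallness of $b-a$ is assumed. For the linear plants $e^{-Ls}\prod(1+T_js)^{-1}$, with at least two and possibly infinitely many factors, we show that there are finitely many cycles, at most one of each oscillation index, and that only the longest is stable. The longest cycle is globally asymptotically stable for all thresholds if and only if $L=0$ and there are at most five factors.

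**Key words.** switched system, relay feedback, hysteresis, limit cycle, Poincaré–Bendixson theorem, total positivity, thermostat

**AMS subject classifications.** 34C55, 93C30, 34K13

## 1. Introduction

We study the long-time behaviour of the switched system

$$\dot x(t)=f(x(t),u(t-L)),\qquad y=\mathcal Sx,\tag{1.1}$$

$$u(t):=1\ \text{ if }\ y(t)\le a,\qquad u(t):=0\ \text{ if }\ y(t)\ge b.\tag{1.2}$$

Here $x$ is the state of an actuator, $L\ge0$ is a dead time, and $\mathcal S$ is a process driven by $x$, possibly nonlinear and infinite-dimensional. Together they form the *plant*. While $a<y<b$ the relay keeps its last value. A solution is therefore specified by the initial state of the plant and by $u$ on $[-L,0]$. The basic example is the linear plant with transfer function

$$G(s)=e^{-Ls}\prod_{j=1}^n\frac1{1+T_js},\qquad T_j>0,\quad \sum T_j<\infty,\quad n\le\infty.\tag{1.3}$$

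By Schoenberg's theorem [24] these are, up to a gain, exactly the causal plants with integrable impulse response that are *variation diminishing*: the output never changes sign more often than the input.

For narrow hysteresis, cycles can be found by bifurcation theory. Makarenkov [13] showed that in a planar system a cycle is born from a fold-fold singularity when the switching line splits in two; see [20, 25] for later developments. Such results describe the solutions near one point, and applications need more. The relay autotuner of Åström and Hägglund [2] closes the loop around a process of unknown order and waits for a steady oscillation. Which plants are certain to produce one is a long-standing question; see Åström [1].

Tsypkin [27] and Åström [1] give equations for a cycle and tests of its local stability. Global results exist for some plants of order two or three [11, 22] and for plants close to certain second-order ones [18]. The matrix inequalities of Gonçalves, Megretski and Dahleh [9] certify global stability, but must be solved anew for each plant and each hysteresis width. Tong, Grussler and Chong [26] use total positivity to study the existence and shape of unimodal oscillations in discrete time. Periodic regimes of thermostats for linear heat equations are studied in [7, 8, 10, 21]. Some restriction on the plant is unavoidable, since relay loops can be chaotic [3, 4].

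This paper determines the long-time behaviour of all solutions when the plant is variation diminishing, in a sense that also covers nonlinear plants. Every solution converges to a cycle with two switchings per period, whatever the order, dead time and thresholds. For (1.3) the cycles are classified by an integer index, and we find exactly when one of them is globally stable for all thresholds.

The closest results of this kind are the Poincaré–Bendixson theorems of Mallet-Paret and Smith [15] and Mallet-Paret and Sell [14] for smooth cyclic feedback systems; see also [5, 12]. They do not apply to (1.2), because the relay has memory and its solutions depend discontinuously on the data at grazing. From these works we borrow the idea of counting sign changes in the difference between a solution and its time shift. Curves of constant sign go back to Nickel [19] and Matano [17]. Our statement on rapid cycles has precedents for scalar delay equations in [6, 16].

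Section 2.1 defines the class of plants. Section 2.2 traces each sign of an output difference back to the input pulse that caused it. Section 2.3 proves convergence, and section 2.4 separates slow cycles from rapid ones. Section 2.5 classifies the cycles of (1.3), and section 2.6 states the main theorem. Section 3 treats the autotuner and a thermostat. Two technical proofs are placed in the appendices.

The central step is Lemma 2.3, which says that a short input pulse can cause only a small output difference. It acts as a strong maximum principle for the switching times. No return map is differentiated, so grazing cycles are allowed.

## 2. The main result

### 2.1. The class of plants

Let $f\in C^1(\mathbb R^2)$ satisfy $f_x\le-\mu<0$ and $f_u>0$. We describe the state of the plant by a *profile* $X(\cdot,t)\in C[0,1]$ with $X(0,t)=x(t)$ and $X(1,t)=y(t)$. A *response* is a trajectory of the plant for a measurable input with values in $[0,1]$. A *solution* is a response whose input obeys (1.2) for $t\ge0$. We assume the following.

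**(H1)** The plant is time invariant, and an initial profile and an input determine a unique forward response. For a fixed initial profile, the responses to all inputs are uniformly bounded and equicontinuous on $[0,1]\times[0,\infty)$. A bounded locally uniform limit on $[0,1]\times\mathbb R$ of time translates of responses, whose inputs converge almost everywhere, is a response.

**(H2)** (Maximum principle.) Let $W$ be the difference of two responses on $[t_0,\infty)$, let $\epsilon=\pm1$, and let $\epsilon W(\xi,s)>0$. Then a curve in $[0,1]\times[t_0,s]$ on which $\epsilon W>0$ joins $(\xi,s)$ to a point $(\xi',t')$ with $\xi'=0$ or $t'=t_0$, such that

$$\epsilon W(\xi',t')\ge c\,e^{\gamma(s-t')}\,\epsilon W(\xi,s).\tag{2.1}$$

The constants $c>0$ and $\gamma\in(0,\mu]$ depend only on a bound for the responses.

**(H3)** The inputs $0$ and $1$ have steady states with outputs $y^0<a<b<y^1$. If the input takes only the values $0$ and $1$, then $y$ is not identically $a$ or identically $b$ on any interval.

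**Proposition 2.1.** *Let $\mathcal S$ be a finite series connection of elements of the following types, where $\zeta$ denotes the input of the element.*

- *A lag $\dot z=g(z,\zeta)$ with output $z$, where $g\in C^1$, $\sup g_z<0$ and $g_\zeta>0$.*
- *A rod $z_t=z_{\xi\xi}+F(\xi,z)$, $z(0,t)=\zeta(t)$, $z_\xi(1,t)=0$, with output $z(1,t)$, where $F\in C^1$ and $F_z\le0$.*
- *An infinite cascade of linear lags with $\sum T_j<\infty$, whose initial state is produced by a bounded uniformly continuous past of $\zeta$.*

*Form the profile by listing the state variables in order along $[0,1]$ and interpolating linearly across each lag. If $y^0<a<b<y^1$, then (H1)–(H3) hold.*

The proof is in Appendix A. Below, $C$ denotes constants that depend only on the plant and on a bound for the responses involved.

For two responses put $W=X-\tilde X$, $v=u-\tilde u$ and $w=y-\tilde y$. Then

$$\tfrac{d}{dt}W(0,t)=A(t)v(t-L)-M(t)W(0,t),\qquad 0<A\le C,\quad \mu\le M\le C.\tag{2.2}$$

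Together with (H2), this gives

$$\|W(\cdot,s)\|_\infty\le Ce^{-\gamma(s-t_0)}\|W(\cdot,t_0)\|_\infty+C\int_{t_0}^se^{-\gamma(s-t)}|v(t-L)|\,dt.\tag{2.3}$$

So an input has at most one bounded response on $\mathbb R$, and a constant input $0$ or $1$ drives the plant to its steady state. Every solution therefore switches infinitely often. We number the switching times so that $u=1$ on $[t_{2m},t_{2m+1})$, and put $P_m=t_{m+2}-t_m$. By (H1) and (2.3), there are $\tau,\tau'>0$ with

$$\tau\le t_{m+1}-t_m\le\tau'.\tag{2.4}$$

A *cycle* is a periodic solution with two switchings per period. A solution *converges* to a cycle if $X(\cdot,t_{2m}+\cdot)$ converges to it locally uniformly, together with the translated switching times.

### 2.2. Chains and their lags

Consider two responses with piecewise constant inputs. A *pulse* is a maximal interval on which $v$ is a nonzero constant. A *block* is the union of a maximal run of consecutive pulses of one sign. We number the blocks $G_m$ consecutively so that $G_m$ has sign $(-1)^m$. Let $\sigma_m$ be the left end of $G_m$, and $|G_m|$ its measure.

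If both responses are solutions, then

$$(-1)^{m-1}w(\sigma_m)>0.\tag{2.5}$$

Indeed, when $v$ becomes $1$, either $u$ switches on and $y=a<\tilde y$, or $\tilde u$ switches off and $y<b=\tilde y$. The other sign is symmetric.

A *chain* of sign $\epsilon$ is a curve in the strip $[0,1]\times\mathbb R$ from $(0,r+L)$ to $(1,s)$ on which $\epsilon W>0$, where $r<s$ is an interior point of a pulse of sign $\epsilon$. We call $r$ its *source* and $s$ its *end*. An *$m$-chain* is a chain that ends at $\sigma_m$. If its source lies in $G_l$, its *lag* is $m-l$. By (2.5), the lag is odd and positive.

Two elementary facts will be used repeatedly.

- *Order.* Disjoint curves that cross the strip have their left endpoints in the same order as their right endpoints. This applies in particular to curves on which $W$ has opposite signs.
- *Persistence.* A chain is compact and $W\ne0$ on it. It therefore survives small perturbations of the responses, of the switching times and of its end.

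**Lemma 2.2.** *Let $\epsilon w(s)>0$. Suppose that both responses are bounded on $\mathbb R$, or that a curve on which $\epsilon W<0$ joins the side $\xi=0$ to a point $(1,s')$ with $s'<s$. Then there is $s_1\le s$ with $\epsilon W(0,s_1)\ge c|w(s)|$ and with the following property. The sources, earlier than $s_1-L$, of the chains that pass through $(0,s_1)$ and end at $s$ fill a set of measure at least $|w(s)|/C$.*

*Proof.* Apply (H2) at $(1,s)$. In the first case, (2.1) prevents the resulting curve from reaching $t=t_0$ when $t_0$ is sufficiently negative. In the second case, the curve of opposite sign prevents it. So the curve reaches a point $(0,s_1)$.

Let $s_0$ be the last zero of $W(0,\cdot)$ before $s_1$. It exists in the second case by the order property, and we allow $s_0=-\infty$ in the first. By (2.2),

$$\epsilon W(0,s_1)\le C\operatorname{meas}\{t\in(s_0,s_1):\epsilon v(t-L)>0\}.$$

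For almost every $t$ in this set, prolonging the curve along $\xi=0$ to $(0,t)$ gives a chain. ∎

**Lemma 2.3.** *Suppose that a pair of solutions has an $m_0$-chain.*

(a) *There are $m$-chains for all $m>m_0$. For $m\ge m_0$, the lag of any $(m+1)$-chain is at most the lag of any $m$-chain. It is smaller by at least $2$ if $w$ changes sign three times in $[\sigma_m,\sigma_{m+1}]$.*

(b) *If $m>m_0$ and all $m$-chains have lag $d$, then $|w(\sigma_m)|\le C|G_{m-d}|$.*

(c) *If, in addition, an $(m+1)$-chain has lag $d$ and $G_{m-d}\cup G_{m-d+1}$ has diameter at most $\ell$, then $|w(\sigma_m)|\le C_\ell|G_{m-d+1}|$.*

*Proof.* Take increasing times, starting at $\sigma_m$, at which $w$ alternates in sign. Lemma 2.2 gives, one after another, chains that end at these times. Their sources increase and alternate in sign, so each source is at least one block beyond the preceding one. This proves (a). Part (b) is the measure estimate of Lemma 2.2.

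For (c), take an $m$-chain through $(0,s_1)$ as in Lemma 2.2, with source $r\in G_{m-d}$. Let $r'\in G_{m-d+1}$ be the source of the $(m+1)$-chain. By the order property, $r+L<s_1<r'+L$. The function $W(0,\cdot)$ has opposite signs at $s_1$ and $r'+L$, and $|W(0,s_1)|\ge c|w(\sigma_m)|$. By (2.2), $v$ has sign $(-1)^m$ on a subset of $(r,r')$ of measure at least $|w(\sigma_m)|/C_\ell$. This subset lies in $G_{m-d+1}$. ∎

If the switching times satisfy $t_m<\tilde t_m<t_{m+2}$ over a range of indices, then the blocks there are the single pulses

$$I_m=\big[\max(t_m,\tilde t_{m-1}),\ \min(t_{m+1},\tilde t_m)\big).\tag{2.6}$$

The *$\theta$-pair* of a response consists of $X$ and $\tilde X=X(\cdot,\cdot-\theta)$, where $\theta>0$. Formula (2.6) applies to it wherever $P_m>\theta$, and then $|I_m|\le P_{m-1}-\theta$. The formula remains valid where $P_m\ge\theta$, except that $I_m$ is empty when $P_{m-1}=\theta$. If the $m$-chains and $(m+1)$-chains all have lag $d$, then Lemma 2.3(b),(c) give

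$$|w(\sigma_m)|\le C(P_{m-d-1}-\theta),\qquad |w(\sigma_m)|\le C(P_{m-d}-\theta).\tag{2.7}$$

Here $\sigma_m=\max(t_m,t_{m-1}+\theta)$, so $w(\sigma_m)$ depends continuously on $\theta$ and on the solution. The argument for (2.5) also shows that, for a solution,

$$P_{m-1}>\theta\quad\Longrightarrow\quad w(\sigma_m)\ne0.\tag{2.8}$$

### 2.3. Convergence to a cycle

Let $X^i$ be solutions that satisfy (2.4) with common constants. A *late limit* is a bounded locally uniform limit $X^*$ of $X^i(\cdot,t^i_{m_i}+\cdot)$, where $m_i\to\infty$ are even and the translated switching times converge. By (H1), $X^*$ is a response on $\mathbb R$. Its output equals the appropriate threshold at each switching time, is at most $b$ while $u^*=1$, and is at least $a$ while $u^*=0$. It can fail to be a solution only by touching a threshold without switching.

**Lemma 2.4.** *If a late limit is not a solution, then there are $\theta\in(0,\tau)$ and $l$ with the following property. For all large $i$, the $\theta$-pair of $X^i$ has an $(m_i+l)$-chain, and the lag drops by at least $2$ at the next index.*

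*Proof.* Suppose that $y^*(s)=b$ for some $s\in(t_0,t_1)$; the other cases are the same. By (H3), the sets $\{y^*=a\}$ and $\{y^*=b\}$ are nowhere dense. So there is an arbitrarily small $\theta$ with $y^*(s\pm\theta)<b$ and $y^*(t_0-\theta)>a$.

The $\theta$-pair of $X^*$ has $w(t_0)<0$, $w(s)>0$ and $w(s+\theta)<0$. By Lemma 2.2 it has a chain that ends at $t_0$. This chain and the three inequalities persist for $X^i$. There (2.5) also gives $w>0$ at the next switching time, and Lemma 2.3(a) applies. ∎

**Proposition 2.5.** *Every solution converges to a cycle. Two cycles with the same period coincide.*

*Proof.* Fix a solution $X$ and take all $X^i=X$. Late limits exist by (H1) and (2.4). They are solutions by Lemma 2.4, since lags are positive and cannot drop infinitely often. Put $\theta_*=\liminf P_m$. In Steps 1 and 2 we suppose that $\limsup P_m>\theta_*$ and derive a contradiction.

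*Step 1: Some late limit has $P^*_m>\theta_*$ for all $m\le0$.* Choose a late limit with $P^*_l>\theta_*$ for some $l$. By (2.8) and Lemma 2.2, its $\theta_*$-pair has a chain that ends at $\sigma_{l+1}$, with source in $I_{l+1-d}$ for some odd $d\ge1$.

Let $\theta<\theta_*$ be close to $\theta_*$. The chain persists in the $\theta$-pair of $X$ at arbitrarily late times, where all $P_m>\theta$. By Lemma 2.3(a), all sufficiently late $m$-chains of this pair have lag $d$. Hence (2.7) holds for large $m$, with $C$ independent of $\theta$.

Pass to any late limit and then let $\theta\uparrow\theta_*$. By (2.8),

$$P^*_j=\theta_*\quad\Longrightarrow\quad P^*_{j+d}=P^*_{j+d-1}=\theta_*.$$

Every integer $\ge d^2$ is a sum of terms $d$ and $d-1$. So $P^*_j=\theta_*$ implies $P^*_m=\theta_*$ for all $m\ge j+d^2$. The chosen limit therefore has $P^*_m>\theta_*$ for all $m\le l-d^2$. An even shift of the indices gives the claim.

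*Step 2: $P_m$ converges.* The $\theta_*$-pair of the limit from Step 1 has a $0$-chain. Denote its lag by $d$. Choose even $n_i\to\infty$ along which the translates of $X$ converge to this limit, and so sparse that

$$\theta_i:=\min\{P_m:n_i\le m\le n_{i+1}\}\longrightarrow\theta_*.$$

For large $i$ we have $P_m>\theta_i$ on both ranges $[n_i-d-3,\,n_i]$ and $[n_{i+1}-d-3,\,n_{i+1}]$. For $\theta$ slightly less than $\theta_i$, formula (2.6) applies from the first range to the second. By persistence, the $\theta$-pair of $X$ has an $n_i$-chain and an $n_{i+1}$-chain of lag $d$. By Lemma 2.3(a), all $m$-chains in between have lag $d$.

Let $j\in[n_i,n_{i+1}]$ be the largest index with $P_j=\theta_i$. Then $n_i<j<n_{i+1}-d-3$. Apply the first inequality of (2.7) with $m=j+d+1$ and let $\theta\uparrow\theta_i$. By (2.8), $P_{j+d}=\theta_i$. This contradicts the choice of $j$.

*Step 3: The limit is unique.* We now know that $P_m\to P$. Every late limit has a $P$-periodic input, so it is a cycle by (2.3).

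Suppose that two cycles of period $P$ both switch on at time $0$, and switch off at $t_1$ and $\tilde t_1<t_1$ respectively. Then $v\ge0$ everywhere, while $w(\tilde t_1)<0$. Lemma 2.2 gives a negative chain, which is impossible. So the two inputs agree, and the cycles agree by (2.3). Thus $X$ has only one late limit, and converges to it. ∎

### 2.4. Slow and rapid cycles

Let $\Gamma$ be a cycle of period $P$, and let $0<\theta<P$. Its $\theta$-pair has $m$-chains for all $m$. By periodicity and Lemma 2.3(a), they all have the same lag. By persistence, this lag does not depend on $\theta$. We write it as $2k+1$ and call $k\ge0$ the *index* of $\Gamma$. The cycle is *slow* if $k=0$ and *rapid* otherwise.

We call two initial states *ordered* if, after possibly exchanging them, the following hold.

- $X(\xi,0)>\tilde X(\xi,0)$ for all $\xi$, and $u(0)=\tilde u(0)$.
- On $[-L,0]$ the inputs are $\{0,1\}$-valued step functions with the same number of jumps, all in $(-L,0)$.
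- Each upward jump of $u$ is earlier than the corresponding jump of $\tilde u$, and each downward jump is later.

In particular, $v\ge0$ on $[-L,0]$.

**Proposition 2.6.** (a) *If the plant is in a steady state for $t<0$, with a constant input in $[0,1]$, then the solution converges to a slow cycle.*

(b) *Two solutions with ordered initial states cannot converge to the same rapid cycle.*

*Proof.* (a) By symmetry let $u(0)=1$. Then $y(0)<b$, so the past input is less than $1$. For small $\theta$, the first block of the $\theta$-pair is the positive pulse $G_0=[0,\theta)$. Lemma 2.2 gives a $1$-chain, and its source can only lie in $G_0$. So all $m$-chains have lag $1$. The chains of the limit cycle persist in this pair, so that cycle is slow.

(b) Suppose that both solutions converge to $\Gamma$, of period $P$ and index $k\ge1$. Along a sequence of common time translations, they tend to $\Gamma$ and to $\Gamma(\cdot-\delta)$ for some $\delta$. For small $\theta>0$, the initial states of $X$ and $\tilde X(\cdot,\cdot+\theta)$ are still ordered. Choose such a $\theta$ with $\delta-\theta\notin P\mathbb Z$. By (2.6) and persistence, this new pair has chains of lag $2k+1$ at arbitrarily late times.

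Call its first negative block $G_1$. The segment $t=0$ is a curve on which $W>0$, so Lemma 2.2 gives a $2$-chain. The source of this chain is in a negative block before $\sigma_2$, hence in $G_1$. All later lags therefore equal $1$, a contradiction. ∎

We measure distances between states by the uniform norm of the profiles and the $L^1(-L,0)$ norm of the inputs, for equal values of $u(0)$.

**Proposition 2.7.** *Suppose that there is exactly one slow cycle $\Gamma_0$, and that its output is strictly monotone near each switching time. Then $\Gamma_0$ is orbitally asymptotically stable.*

*Proof. Step 1: Attraction.* Let $P$ be the period of $\Gamma_0$. Let the initial states of solutions $X^i$ tend to a state of $\Gamma_0$, which we may take between two switchings. By (2.3) and the monotonicity assumption, $X^i$ and its switching times converge to those of $\Gamma_0$ on bounded time intervals. By (2.3) again, $X^i$ is uniformly close to the response with the same input and the limiting initial profile. So (H1) provides late limits and common constants in (2.4).

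Fix $\theta>0$ with $\theta\notin P\mathbb Z$. For large $i$, the $\theta$-pair of $X^i$ has a chain of lag $1$ in a fixed time interval, and hence all its later lags equal $1$. Taking $\theta$ small, we obtain three consequences.

- $X^i$ converges to $\Gamma_0$ for large $i$.
- Every late limit of the sequence is a solution, by Lemma 2.4.
- Every cycle among these late limits is slow.

*Step 2: Stability.* It suffices to prove that $\sup_m|P^i_m-P|\to0$, because every late limit is then a cycle of period $P$, that is, $\Gamma_0$. Otherwise, along a subsequence, either $\inf_mP^i_m\to\theta_*<P$ or $\sup_mP^i_m\to\theta_*>P$. Some late limit then has $P^*_l=\theta_*$ for some $l$.

We claim that $P^*_l=\theta_*$ implies $P^*_{l+1}=\theta_*$. Granting this, $X^*$ converges to a cycle of period $\theta_*$. That cycle is again a late limit, so it is slow. This contradicts the uniqueness of $\Gamma_0$.

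If $\theta_*<P$, the claim follows from (2.7) with $d=1$ and (2.8), by letting $i\to\infty$ and then $\theta\uparrow\theta_*$.

If $\theta_*>P$, take $\theta\in(\theta_*,\theta_*+\tau/2)$ outside $P\mathbb Z$, and use the translated labels. For large $i$ we have $P^i_m<\theta$ for all $m$, and $\theta-P^i_l<\tau$. Thus $[t_{l+2},\,t_l+\theta)$ is a pulse. The preceding pulse ends at $t_{l-1}+\theta$, the next starts at $t_{l+3}$, and both have the opposite sign. So this pulse is a whole block, and Lemma 2.3(b) gives

$$|y^i(t_{l+3})-y^i(t_{l+3}-\theta)|\le C(\theta-P^i_l).$$

In the limit, $y^*(t_{l+3}-\theta_*)=y^*(t_{l+3})=y^*(t_{l+1})$. Moreover, $t_l<t_{l+3}-\theta_*\le t_{l+1}$. Since $X^*$ is a solution, $t_{l+3}-\theta_*=t_{l+1}$, which proves the claim. ∎

### 2.5. The cycles of a linear plant

Now let the plant be (1.3), with $2\le n\le\infty$ and $0<a<b<1$. We realize it as the cascade

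$$T_j\dot x_j=x_{j-1}-x_j,\qquad x_0=u(\cdot-L).$$

Measure time in units of a trial period $P$, and put $\kappa_j=T_j/P$. Let $x_0$ be $1$-periodic, equal to $1$ on $[0,h)$ and to $0$ on $[h,1)$. The periodic output is

$$y(t)=\int_{t-h}^tp(s)\,ds,$$

where $p$ is the periodic response of the lags to unit impulses at the integers. The next lemma is proved in Appendix B.

**Lemma 2.8.** (a) *The function $p$ is positive and has one maximum and one minimum per period. At all other points $p'$ exists, $p'\ne0$, and $p+\kappa_jp'>0$ for every $j$.*

(b) *Each $x_j$, and also $y$, has one minimum and one maximum per period and is strictly monotone between them. The times $e_j^-$ of the minimum and $e_j^+$ of the maximum can be chosen so that $e_1^-=0$, $e_1^+=h$ and*

$$e_{j-1}^-<e_j^-<e_{j-1}^+<e_j^+<e_{j-1}^-+1.$$

*The times $e^\pm=e_n^\pm$ (limits if $n=\infty$) are the only zeros of $\dot y$ modulo $1$. They are simple and depend continuously on $(P,h)$.*

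Let $\varphi$ be a trial time for switching on. Since $p>0$ and $\int_0^1p=1$, the equation $y(\varphi)=a$ determines a $C^1$ function $h=h(P,\varphi)\in(0,1)$. Put

$$B=y(\varphi+h),\qquad p_\pm=p(\varphi\pm h),\qquad D_\pm=p_\pm-p(\varphi).$$

Then $\dot y(\varphi)=-D_-$ and $\dot y(\varphi+h)=D_+$. Define

$$S=\{(P,\varphi):\ B\ge a,\ \ \varphi\le e^-\le\varphi+h\le e^+\le\varphi+1\}.$$

By Lemma 2.8(b), the set $\{B\ge a,\ D_\pm\ge0\}$ is the disjoint union of the closed sets $S+(0,N)$, $N\in\mathbb Z$. On $S$ we have $e^-<\varphi+h$, and

$$y<B\ \text{ on }(\varphi,\varphi+h),\qquad y>a\ \text{ on }(\varphi+h,\varphi+1).\tag{2.9}$$

If $B=a$, then neither $\varphi$ nor $\varphi+h$ is an extremum of $y$, so $D_\pm>0$.

**Lemma 2.9.** *On $S$ we have $\partial_PB>0$ and $\partial_\varphi B\ge0$, with equality only if $D_+=D_-=0$. At a point of $S$ where $D_+$ or $D_-$ vanishes, both partial derivatives of the vanishing function are negative.*

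*Proof. Step 1: Derivatives of $B$.* Let $\hat y_j$ be the periodic solution of $\kappa_j\hat y_j'=y-\hat y_j$. Differentiating the Fourier multipliers $\prod_j(1+2\pi im\kappa_j)^{-1}$ at fixed $h$ gives

$$P\,\partial_Py=\sum_j(y-\hat y_j).\tag{2.10}$$

For $n=\infty$, this series converges with all its derivatives, because $y$ is smooth and $\sum\kappa_j<\infty$. Put $\alpha_j=\hat y_j(\varphi)-a$ and $\beta_j=B-\hat y_j(\varphi+h)$. Differentiating $\int_{\varphi-h}^\varphi p=a$ and $B=\int_\varphi^{\varphi+h}p$, we find

$$\partial_\varphi h=\frac{D_-}{p_-},\qquad P\,\partial_Ph=\sum_j\frac{\alpha_j}{p_-},$$

$$\partial_\varphi B=D_++\frac{p_+}{p_-}D_-,\qquad P\,\partial_PB=p_+\sum_j\Big(\frac{\alpha_j}{p_-}+\frac{\beta_j}{p_+}\Big).$$

*Step 2: Each term of the last sum is positive.* We claim that

$$\frac{\alpha_j}{p_-}+\frac{\beta_j}{p_+}>0.\tag{2.11}$$

Integrate the equation for $\hat y_j$ over the two intervals in (2.9), and use $B\ge a$. This gives

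$$\beta_j>-e^{-h/\kappa_j}\alpha_j,\qquad \alpha_j>-e^{-(1-h)/\kappa_j}\beta_j.$$

By Lemma 2.8(a), $e^{t/\kappa_j}p(t)$ increases. Since $p(\varphi)\le p_\pm$, it follows that

$$p_-\le e^{h/\kappa_j}p_+,\qquad p_+\le e^{(1-h)/\kappa_j}p_-.$$

If $\alpha_j\ge0$, the first inequality of each pair gives (2.11). If $\alpha_j<0$, then $\beta_j>0$, and the second inequality of each pair gives (2.11).

*Step 3: Grazing points.* Suppose that $D_+=0$. Then $B=\max y$, so all $\beta_j>0$. The points $\varphi$ and $\varphi+h$ lie on opposite slopes of $p$. Since $\ddot y(\varphi+h)<0$, we have $p'(\varphi+h)<0<p'(\varphi)$. Hence

$$\partial_\varphi D_+=p'(\varphi+h)(1+\partial_\varphi h)-p'(\varphi)<0.$$

The time derivative of (2.10) gives

$$P\,\partial_PD_+=\sum_j\Big(-\frac{\beta_j}{\kappa_j}+\frac{\alpha_j}{p_-}\,p'(\varphi+h)\Big).$$

A term with $\alpha_j\ge0$ is negative. A term with $\alpha_j<0$ is negative by (2.11), because $p'(\varphi+h)>-p_+/\kappa_j$.

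Suppose that $D_-=0$. Then $a=\min y$, all $\alpha_j>0$, and $\partial_\varphi h=0$. In the same way,

$$\partial_\varphi D_-=-\ddot y(\varphi)<0,\qquad P\,\partial_PD_-=-\sum_j\frac{\alpha_j}{\kappa_jp_-}\,(p+\kappa_jp')(\varphi-h)<0.\qquad∎$$

**Proposition 2.10.** *The loop has finitely many cycles. Of two different cycles, the one with the shorter period has the larger index. On a slow cycle, $\dot y\ne0$ at the switching times.*

*Proof. Step 1: A formula for the index.* On a cycle, place the time origin at an upward jump of the delayed input. Rule (1.2) gives a unique point $(P,\varphi)\in S$ with $B=b$ such that the relay switches on at $t_0=\varphi$ and off at $t_1=\varphi+h$. The number

$$k=\varphi+L/P\tag{2.12}$$

is an integer. We show that it is the index.

For small $\theta$, the difference $x_j(t)-x_j(t-\theta)$ is positive on $[e_j^-+\theta,\,e_j^+]$. Put $s_j=\min(e_j^+,t_1)$. By Lemma 2.8(b) and $e^-<t_1\le e^+$, this difference is positive on $[s_{j-1},s_j]$ for all $j\ge2$, provided that $\theta$ is small. For $j=1$, it is positive on $[s_0,s_1]$, where $s_0$ is slightly less than $\theta$.

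These segments, joined across the lags at the times $s_j$, form a $1$-chain. Its source lies in the pulse that starts at $-L/P=t_{-2k}$. Its lag is therefore $2k+1$.

If $k=0$, then $\varphi\le0<e^-$ and $\varphi+h\le h<e^+$, so $\dot y\ne0$ at both switchings. On all cycles $|\dot y|\le1/T_1$ in the original time, and (2.4) holds with common constants. Thus $(P,h)$ stays in a compact set, and the index $k\le e^-+L/P$ is bounded.

*Step 2: The curve $B=a$.* A point of $S$ has $B=a$ exactly when $\{y<a\}=(\varphi,\varphi+h)$ modulo $1$. For fixed $P$, the output $y$ increases pointwise with $h$. So the measure of $\{y<a\}$ in a period is continuous and nonincreasing in $h$, and it runs from $1$ to $0$. It equals $h$ for exactly one $h$.

Hence $S$ has exactly one point $(P,\varphi_0(P))$ with $B=a$ for each $P$. By Lemma 2.9 and the implicit function theorem, $\varphi_0$ is strictly decreasing.

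*Step 3: Comparison of two cycles.* Move a point of $S$ by decreasing either $P$ or $\varphi$. By Lemma 2.9, the point stays in $S$ and $B$ strictly decreases, until $B$ reaches $a$. Since $B$ is periodic in $\varphi$, decreasing $\varphi$ does lead to $B=a$. Hence $\varphi>\varphi_0(P)$ at every point of $S$ with $B>a$.

Let $(P_1,\varphi_1)$ and $(P_2,\varphi_2)$ correspond to different cycles. By Proposition 2.5, we may assume that $P_1<P_2$. Suppose that $\varphi_2\ge\varphi_1$. Move from $(P_2,\varphi_2)$ to $(P_1,\varphi_2)$, and then to $(P_1,\varphi_1)$. Along this path $\varphi\ge\varphi_1>\varphi_0(P_1)\ge\varphi_0(P)$, so $B$ never reaches $a$. Thus $B$ strictly decreases along the path, although $B=b$ at both ends.

This contradiction shows that $\varphi_1>\varphi_2$. By (2.12), $k_1>k_2$. As the indices are bounded, there are finitely many cycles. ∎

### 2.6. The main theorem

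**Theorem 2.11.** *Let the plant satisfy (H1)–(H3).*

1. *Every solution of (1.1)–(1.2) converges to a cycle. In particular, every periodic solution has exactly two switchings per least period.*
2. *Every solution that starts from a steady state converges to a slow cycle. The basin of a rapid cycle contains no two ordered initial states.*

*If the plant is (1.3), with $2\le n\le\infty$ and $0<a<b<1$, then the following also hold.*

3. *There are finitely many cycles, at most one of each index, and the period decreases as the index increases. Exactly one cycle $\Gamma_0$ is slow.*
4. *The cycle $\Gamma_0$ is orbitally asymptotically stable, and all other cycles are unstable. In any family of pairwise ordered initial states, all but finitely many lie in the basin of $\Gamma_0$.*
5. *Let $n<\infty$. The initial states with a given $u(0)$ and with $N$ input jumps in $(-L,0)$ form an open subset of $\mathbb R^{n+N}$. Those outside the basin of $\Gamma_0$ form a nowhere dense set of measure zero.*

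*Proof.* Parts 1 and 2 are Propositions 2.5 and 2.6. The plant (1.3) satisfies (H1)–(H3) by Proposition 2.1. Part 2 provides a slow cycle, so part 3 follows from Proposition 2.10.

The stability of $\Gamma_0$ follows from Propositions 2.7 and 2.10. In a pairwise ordered family, each of the finitely many rapid cycles attracts at most one member. Infinite families of this kind exist arbitrarily near a point of any cycle: add a small constant to the profile and shift the input jumps. Hence the rapid cycles are unstable.

In part 5, two states are ordered when their difference lies in a certain open orthant or its negative. Let $\mathbf e$ be the vector with entries $\pm1$ in that orthant. If two points of the basin of a rapid cycle differ by $z+\lambda\mathbf e$ with $z\perp\mathbf e$, then $|\lambda|\le\|z\|_\infty$. So each of these finitely many basins lies in a Lipschitz graph. ∎

## 3. Applications

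### 3.1. The relay autotuner

The autotuning experiment [2] starts from a steady state. For a plant (1.3) with $n\ge2$, Theorem 2.11 shows that it always settles to $\Gamma_0$. This includes biased relays and constant loads, as long as both thresholds lie strictly between the two steady outputs. We now determine when the initial state is irrelevant altogether.

**Proposition 3.1.** *For the plant (1.3) with $2\le n\le\infty$, the cycle $\Gamma_0$ is globally asymptotically stable for all $0<a<b<1$ if and only if $L=0$ and $n\le5$.*

*Proof.* By Theorem 2.11, we must decide when rapid cycles exist.

*Step 1: At fixed $h$, the times $e^\pm$ strictly decrease with $P$.* At a zero of $\dot y$, (2.10) gives $P\partial_P\dot y=-\sum\hat y_j'$. At $e^-$ we have $\hat y_j'<0$ and $\ddot y>0$. At $e^+$ both signs are reversed. In either case the zero moves to the left as $P$ grows.

*Step 2: The limit $P\to0$.* The functions $z_j=\kappa_1\cdots\kappa_j\dot x_j$ have zero mean and satisfy $z_1=x_0-x_1$ and $\dot z_j=z_{j-1}-z_j/\kappa_j$. As $P\to0$, they converge uniformly to $Z_j$, where $Z_1=x_0-h$ and $Z_j$ is the zero-mean primitive of $Z_{j-1}$.

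Each $Z_j$ changes sign twice per period, and these points strictly interlace as in Lemma 2.8(b). They are the limits of $e_j^\pm$. Let $\Sigma_j$ be their sum, so that $\Sigma_1=h$ and $0<\Sigma_j-\Sigma_{j-1}<1$. The symmetry $Z_j(h-t)=(-1)^{j-1}Z_j(t)$ gives $\Sigma_j\equiv h$ modulo $1$ for odd $j$, and $\Sigma_j\equiv h+\frac12$ for even $j$. Therefore

$$\lim_{P\to0}\,(e_j^-+e_j^+-h)=\frac{j-1}2.\tag{3.1}$$

*Step 3: Sufficiency.* If $L=0$, a cycle of index $k$ has $k=\varphi\le e^-$ and $k+h\le e^+$. By Step 1 and (3.1), $k<(n-1)/4$. For $n\le5$, this forces $k=0$.

*Step 4: Necessity.* Take $h=\frac12$. Then $y(t+\frac12)=1-y(t)$ and $e_j^+=e_j^-+\frac12$. If $L>0$ or $n\ge6$, then $e^-+L/P>1$ for small $P$; in the second case this follows from $e^-\ge e_6^-\to\frac54$.

On the other hand, consider any thresholds with $a+b=1$. The symmetry $(u,y)\mapsto(1-u,1-y)$ and Proposition 2.5 show that their slow cycle has $h=\frac12$. At its period, $e^-+L/P<\varphi+h+L/P=\frac12$.

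By continuity, we can choose $P$ so that $\varphi=1-L/P$ is slightly less than $e^-$. The thresholds $a=y(\varphi)<\frac12$ and $b=1-a$ then admit a cycle of index $1$. ∎

The switched mass-spring oscillator of [13, §3.1], with equal damping coefficients $c\ge2$, is the case $n=2$, $L=0$. The cycle born there from the fold-fold singularity is thus unique and globally asymptotically stable. It remains so for every hysteresis width that keeps both switching lines strictly between the two equilibria.

### 3.2. A thermostat

Consider a rod heated at one end, with the sensor at the other, insulated, end:

$$T\dot x=u(t-L)-x,\qquad z_t=z_{\xi\xi}+F(\xi,z),$$

$$z(0,t)=x(t),\qquad z_\xi(1,t)=0,\qquad y=z(1,t).$$

**Proposition 3.2.** *Let $F\in C^1$, $F_z\le0$ and $y^0<a<b<y^1$. For every continuous initial temperature, the solution converges to a periodic regime in which the heater is switched on and off once per period. If $F=0$, there are finitely many such regimes, and every start from a steady state leads to the one with the longest period.*

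*Proof.* The first statement follows from Proposition 2.1 and Theorem 2.11. For $F=0$, the transfer function is

$$\frac{e^{-Ls}}{(1+Ts)\cosh\sqrt s},\qquad \cosh\sqrt s=\prod_{j\ge1}\Big(1+\frac{s}{(j-\frac12)^2\pi^2}\Big),$$

which has the form (1.3) with $n=\infty$. Cycles, and solutions that start from a steady state, are bounded responses on $\mathbb R$. Their inputs and outputs therefore depend only on the transfer function, and parts 2 and 3 of Theorem 2.11 apply. ∎

## 4. Conclusions

Hysteretic relay feedback around a plant that obeys (H1)–(H3) has no chaotic, quasiperiodic or multi-pulse steady regimes. For the variation diminishing linear plants, this settles the convergence question behind relay autotuning.

The theorem does not characterize all transfer functions that give a unique limit cycle. Complex poles, zeros and integrating actuators, such as the one in the braking model of [13], are not covered. We have not determined which rapid indices occur for given thresholds, and we do not claim that the slow cycle is unique for nonlinear plants.

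## Appendix A. Proof of Proposition 2.1

**(H1).** The actuator state is bounded and Lipschitz, uniformly over all inputs. Lags and rods map bounded equicontinuous inputs to bounded equicontinuous states, and their equations pass to limits. For the rod this follows from standard parabolic estimates and the barriers $\pm(K+K'(\xi-\xi^2/2))$, where $K$ is large and $K'=\max|F(\xi,0)|$.

In an infinite cascade, each $x_j$ is an average of the past input, so it has the same bound and modulus of continuity. Passing from $x_j$ to any later variable averages over time shifts whose mean is at most $\sum_{i>j}T_i$. Hence $x_j$ converges uniformly as $j\to\infty$, and the profile is equicontinuous.

**(H2).** It suffices to treat one element. A curve that reaches the input of an element can be continued in the preceding one, and the constants $c$ multiply. Take $\gamma>0$ small and, by symmetry, $\epsilon=1$.

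For a lag, first move at fixed time to the end of the interpolation segment where $W$ is larger. If this is the input end, we are done. Otherwise, let $\omega$ and $\nu$ be the differences of the states and of the inputs. They satisfy $\dot\omega=A\nu-M\omega$, with $0<A\le C$ and $\inf M>\gamma$.

Maximize $e^{\gamma t}\omega$ over the largest subinterval of $[t_0,s]$ that ends at $s$ and on which $\omega>0$. The maximum is attained either at $t_0$ or at a time $t'$ where $A\nu\ge(M-\gamma)\omega$. In the second case, cross to the input at time $t'$. This gives (2.1). For a linear lag, $c=1-\gamma T_j$.

At the output of an infinite cascade, first move at fixed time to some $x_j$, with $j$ so large that $W$ keeps half its value. Then use $\prod(1-\gamma T_j)>0$.

For a rod, $W_t=W_{\xi\xi}+qW$ with $q\le0$. Put $\psi=\cos(1-\xi)$ and $Z=e^{\gamma t}W/\psi$, with $\gamma<1$. Then

$$Z_t=Z_{\xi\xi}+2\frac{\psi'}{\psi}Z_\xi+(q-1+\gamma)Z,\qquad Z_\xi(1,t)=0.$$

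Consider the component of $\{Z>0\}$ in $[0,1]\times[t_0,s]$ that contains the given point. The equation excludes a positive maximum with $\xi>0$ and $t>t_0$. So the maximum over this component is attained on $\xi=0$ or on $t=t_0$. This gives (2.1) with $c=\cos1$.

**(H3).** Each element has exactly one steady state for each constant input. We show that if its output is constant on an interval, then so are its state and its input.

For a lag, this follows from $g_\zeta>0$.

For an infinite cascade, apply $\prod_{j<i\le N}(1+T_i\frac d{dt})$ to the output. The result is the same constant on the interval, and it tends to $x_j$ as $N\to\infty$. This includes $j=0$, the input.

For a rod, the difference $Z=z(\xi,t+\delta)-z(\xi,t)$ has zero Cauchy data at $\xi=1$ on a time interval. Extend it by zero to $\xi>1$. We use the following unique continuation theorem [23]: a solution of $Z_t=Z_{\xi\xi}+qZ$, with $q$ bounded, that vanishes on an open rectangle vanishes for all $\xi$ during the same time interval. Hence $Z=0$.

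So if $y$ is constant on an interval, the plant is there in a steady state with input $0$ or $1$. Thus $y\in\{y^0,y^1\}$. ∎

## Appendix B. Proof of Lemma 2.8

Let $\rho$ be $1$-periodic with zero mean, nonnegative on one arc, nonpositive on the complementary arc, and not identically zero on any interval. Let $z$ be the periodic solution of $\kappa\dot z+z=\rho$. Then $e^{t/\kappa}z$ strictly increases on the first arc and strictly decreases on the second. Since $z$ has zero mean, it takes both signs. It is therefore positive at the end of the first arc and negative at the end of the second. So $z$ has exactly one zero inside each arc, and no others.

Taking $\rho=\dot x_{j-1}$ and $z=\dot x_j$ proves the interlacing in (b).

The periodic impulse response of one lag decreases on $(0,1)$ and jumps up at the integers. The same argument, with the first arc reduced to a point, shows that the response of two lags has a minimum at the integers and one other critical point. Induction gives the shape of $p$ for finite $n$.

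For $n=\infty$, omit one lag. The remaining response is a uniform limit of functions with one rise and one fall per period, so it is monotone on two complementary arcs. It is not constant on any interval. Otherwise, removing lags one at a time would show that the responses of all tails of the cascade equal the same positive constant on that interval, whereas they concentrate at the integers. Restoring the omitted lag gives the shape of $p$.

The function $p+\kappa_jp'$ is the response with the $j$th lag omitted, so it is positive. This proves (a).

Finally, $\dot y(t)=p(t)-p(t-h)$ vanishes exactly when $[t-h,t]$ is a superlevel or a sublevel arc of $p$. The lengths of these arcs are strictly monotone in the level, so $\dot y$ has exactly two zeros per period. At each of them, $t$ and $t-h$ lie on opposite slopes of $p$, so $\ddot y\ne0$. Hence the zeros depend continuously on $(P,h)$.

For $n=\infty$, the Fourier series shows that $\dot x_j\to\dot y$ in $C^1$, locally uniformly in $(P,h)$. So $e_j^\pm$ converge locally uniformly modulo $1$. By interlacing, they converge in $\mathbb R$ as well. ∎
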